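# An elementary proof of Sikorav's theorem on bounded primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sikorav proved that a smooth form on an arbitrary Riemannian manifold has a smooth primitive bounded by $\varphi+\varepsilon$ whenever it satisfies the $\varphi$-weighted isoperimetric inequalities suggested by Stokes' formula. His proof rests on the theory of normal currents and flat cochains. We give a short, self-contained proof that uses no geometric measure theory. The Hahn–Banach theorem gives a singular cochain, the rescaled values of this cochain on small lattice parallelepipeds converge weakly to a measurable primitive, and one explicit formula smooths that primitive.

## 1. Introduction

### The theorem

Let $V$ be a Riemannian manifold, second countable and without boundary. It need not be compact, complete, orientable or of bounded geometry. The norm of a $p$-form $\beta$ at $x$ is
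$$\|\beta\|(x)=\max\{\beta_x(v_1,\dots,v_p): v_i\in T_xV,\ |v_i|\le 1\}.$$

Chains in $V$ are finite real combinations of smooth singular simplices, defined on $\Delta^p=\{s\in\mathbb R^p: s_i\ge0,\ \sum s_i\le1\}$. Let $\varphi:V\to[0,\infty)$ be continuous, and let $b=\sum\lambda_j\sigma_j$ be a $p$-chain with the $\sigma_j$ distinct. Its *weighted mass* and *weighted volume* are
$$\mathrm M_\varphi(b)=\sup\Big\{\int_b\beta:\ \beta\text{ smooth},\ \|\beta\|\le\varphi\Big\},$$
$$\operatorname{vol}_\varphi(b)=\sum_j|\lambda_j|\int_{\Delta^p}\varphi(\sigma_j(s))\,\Big|\frac{\partial\sigma_j}{\partial s_1}\wedge\dots\wedge\frac{\partial\sigma_j}{\partial s_p}\Big|\,ds .$$
Since $|\beta(v_1,\dots,v_p)|\le\|\beta\|\,|v_1\wedge\dots\wedge v_p|$, we have $\mathrm M_\varphi\le\operatorname{vol}_\varphi$.

The main theorem of [S2] is the following.

**Theorem (Sikorav [S2, Theorem 1]).** *Let $\omega$ be a smooth $q$-form on $V$, with $q\ge2$, and let $\varphi:V\to[0,\infty)$ be continuous. Suppose that $\int_c\omega\le \mathrm M_\varphi(\partial c)$ for every $q$-chain $c$. Then for every $\varepsilon>0$ there is a smooth form $\tau$ with $d\tau=\omega$ and $\|\tau\|\le\varphi+\varepsilon$.*

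We prove the next statement, which contains Sikorav's because $\mathrm M_\varphi\le\operatorname{vol}_\varphi$.

**Theorem A.** *Let $\omega$ be a smooth $q$-form on $V$, with $q\ge2$, and let $\varphi:V\to[0,\infty)$ be continuous. The following are equivalent.*

*(i) $\int_c\omega\le\operatorname{vol}_\varphi(\partial c)$ for every $q$-chain $c$.*

*(ii) For every continuous $\varepsilon:V\to(0,\infty)$ there is a smooth form $\tau$ with $d\tau=\omega$ and $\|\tau\|\le\varphi+\varepsilon$.*

### Previous results

For volume forms the question goes back to Sullivan [Su]. Under bounded geometry, and with a loss of constants, it was answered by Block and Weinberger [BW] for volume forms and by Sikorav [S1] for general forms. Later applications such as [K] and [Had] use the bounded-geometry version.

To my knowledge, the only previous proof of the general theorem, with the bound $\varphi+\varepsilon$, is that of [S2]. It applies the Hahn–Banach theorem to normal currents and needs four further inputs:

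1. Federer's polyhedral approximation theorem for normal currents [F, 4.2.24], in a sharpened form that controls the weighted mass of the boundary.
2. An isometric embedding in Euclidean space (Nash's theorem), to transfer this approximation to $V$.
3. The representation of flat cochains by bounded measurable forms (Wolfe's theorem; see [W, Ch. IX] and [F, 4.1.19]).
4. De Rham's chart-by-chart regularization [dR], adapted to locally flat forms with pointwise estimates.

### What is new

The contribution is a proof that uses none of these four inputs. The formally weaker hypothesis (i) and the variable $\varepsilon$ come at no extra cost.

We apply Hahn–Banach directly to singular chains, where the hypothesis is given. No current has to be approximated, so inputs 1 and 2 disappear.

The resulting cochain must then be turned into a form. The main observation is that *the form need not be shown to represent the cochain*. It only has to inherit the bound and the differential, and both pass to weak limits. This avoids the main difficulty in Wolfe's theorem, which in [PRW], for example, is handled by averaging and the deformation theorem. We also sample the cochain only on lattices, so measurability is automatic. In this way input 3 is replaced by a short algebraic lemma and a diagonal subsequence. Input 4 is replaced by the single formula (11).

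Beyond calculus with forms, mollifiers and partitions of unity, we use three textbook facts:

- A linear functional on a subspace that is dominated by a seminorm extends to the whole space with the same bound (Hahn–Banach).
- A bounded sequence in $L^2$ has a weakly convergent subsequence.
- A manifold embeds smoothly in some $\mathbb R^N$, and is then a smooth retract of an open neighbourhood [Lee, Ch. 6].

Several ideas are borrowed. The use of Hahn–Banach follows [Su, S1, S2]. Lemma 1 is an algebraic form of Cauchy's tetrahedron argument, which also underlies [W]. Mollifiers of variable radius that commute with $d$ are standard in finite element exterior calculus [CW, Li].

## 2. Lattice parallelepipeds

Write $[u_0,\dots,u_p]$ for the affine singular simplex $s\mapsto u_0+\sum s_i(u_i-u_0)$ in $\mathbb R^N$. It may be degenerate. Let $L_p$ be the free abelian group on these simplices with all $u_i\in\mathbb Z^N$. This group is countable.

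For $v\in\mathbb Z^N$, let $T_v$ be translation by $v$, and let
$$\Pi_v[u_0,\dots,u_p]=\sum_{i=0}^p(-1)^i\,[u_0,\dots,u_i,\ u_i+v,\dots,u_p+v]$$
be the usual prism operator. It commutes with translations and satisfies $\partial\Pi_v+\Pi_v\partial=T_v-1$ [Hat, proof of Theorem 2.10]. Iterating this identity gives
$$\partial\,\Pi_{v_1}\cdots\Pi_{v_p}=\sum_{i=1}^p(-1)^{i-1}(T_{v_i}-1)\,\Pi_{v_1}\cdots\widehat{\Pi_{v_i}}\cdots\Pi_{v_p}+(-1)^p\,\Pi_{v_1}\cdots\Pi_{v_p}\,\partial. \tag{1}$$

The triangulated parallelepiped spanned by $v_1,\dots,v_p$ is
$$\square(v_1,\dots,v_p):=\Pi_{v_1}\cdots\Pi_{v_p}[0]=\sum_{\gamma\in\mathfrak S_p}\operatorname{sgn}(\gamma)\,[0,\ v_{\gamma(1)},\ v_{\gamma(1)}+v_{\gamma(2)},\ \dots,\ v_1+\dots+v_p]. \tag{2}$$
The second equality holds because $\Pi_v$ inserts the step $v$ into a path of vertices after $i$ steps, with sign $(-1)^i$. The edges issuing from $0$ in the simplex indexed by $\gamma$ have wedge product $\operatorname{sgn}(\gamma)\,v_1\wedge\dots\wedge v_p$.

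**Lemma 1.** *Let $k\ge1$, and let $A$ be an additive map from $L_k$ to a real vector space. Suppose that $A\partial=0$ and that $AT_u=A$ for all $u\in\mathbb Z^N$. Then $A\,\square(v_1,\dots,v_k)$ is skew-symmetric and additive in each $v_i$.*

*Proof.* Skew-symmetry follows from (2), so it suffices to treat the last variable. Put $\Pi=\Pi_{v_1}\cdots\Pi_{v_{k-1}}$, so that $\square(v_1,\dots,v_{k-1},u)=\Pi[0,u]$. By (1) and the hypotheses, $A\Pi\partial=0$ on $L_2$. Now
$$\partial[0,u,u+u']=T_u[0,u']-[0,u+u']+[0,u].$$
Applying $A\Pi$ gives $A\Pi[0,u+u']=A\Pi[0,u]+A\Pi[0,u']$. ∎

## 3. Proof of Theorem A

If (ii) holds, then for every constant $\varepsilon>0$ Stokes' formula gives
$$\int_c\omega=\int_{\partial c}\tau\le\operatorname{vol}_\varphi(\partial c)+\varepsilon\operatorname{vol}_1(\partial c).$$
Letting $\varepsilon\to0$ gives (i).

Now assume (i), and put $k=q-1$. Embed $V$ smoothly in $\mathbb R^N$, not necessarily isometrically, and let $\pi:U\to V$ be a smooth retraction of an open neighbourhood. For $y\in U$ and $v=(v_1,\dots,v_k)\in(\mathbb R^N)^k$, put
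$$\Omega=\pi^*\omega,\qquad \Phi(y;v)=\varphi(\pi(y))\,\big|d\pi_y(v_1)\wedge\dots\wedge d\pi_y(v_k)\big| ,$$
where the norm comes from the Riemannian metric of $V$. The function $\Phi$ is continuous. It is positively homogeneous of degree one in each $v_i$, and it depends on $v$ only through $\pm v_1\wedge\dots\wedge v_k$.

### Step 1. A cochain primitive

Applying (i) to $\pm c$ gives $|\int_c\omega|\le\operatorname{vol}_\varphi(\partial c)$. So $\partial c\mapsto\int_c\omega$ is a well-defined linear functional on the $k$-boundaries of $V$, dominated by the seminorm $\operatorname{vol}_\varphi$. By Hahn–Banach it extends to a linear functional $t$ on all $k$-chains, with
$$t(\partial c)=\int_c\omega,\qquad |t(b)|\le\operatorname{vol}_\varphi(b). \tag{3}$$

### Step 2. A measurable primitive

**Lemma 2.** *There is a measurable $k$-form $a$ on $U$ such that $|a_y(v)|\le\Phi(y;v)$ for all $y$ and $v$, and $da=\Omega$ in the sense of distributions.*

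*Proof.* For $h>0$ and $y\in\mathbb R^N$, let $y_h=h\lfloor y/h\rfloor\in h\mathbb Z^N$, with integer parts taken coordinatewise. For a lattice $k$-simplex $\sigma$, define
$$(A_h\sigma)(y)=h^{-k}\,t\big(\pi\circ(y_h+h\sigma)\big)$$
if the simplex $y_h+h\sigma$ lies in $U$, and $(A_h\sigma)(y)=0$ otherwise. Extend $A_h$ additively to $L_k$. For $P\in L_k$, the function $A_hP$ is constant on the cells of a grid, hence measurable. It satisfies
$$(A_hT_uP)(y)=(A_hP)(y+hu)\qquad(u\in\mathbb Z^N). \tag{4}$$

For a fixed lattice simplex $\sigma$ of any dimension, $y_h+h\sigma$ lies within distance $O(h)$ of $y$. In particular it lies in $U$ when $y$ stays in a compact subset of $U$ and $h$ is small. So (3) and the continuity of $\Phi$ and $\Omega$ give, as $h\to0$,
$$\big|A_h[u_0,\dots,u_k](y)\big|\le\tfrac1{k!}\,\Phi(y;u_1-u_0,\dots,u_k-u_0)+o(1), \tag{5}$$
$$h^{-1}A_h\partial[u_0,\dots,u_q](y)=\tfrac1{q!}\,\Omega_y(u_1-u_0,\dots,u_q-u_0)+o(1), \tag{6}$$
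uniformly on compact subsets of $U$.

*The limit.* By (5), the functions $A_hP$ stay bounded on each compact $K\subset U$ as $h\to0$. Since $L_k$ is countable, a diagonal argument gives one sequence $h\to0$ along which every $A_hP$ converges weakly in every $L^2(K)$. Call the limit $AP$. The map $A:L_k\to L^2_{\rm loc}(U)$ is additive. All limits below are taken along this sequence.

Write $D_u$ for the derivative in the direction $u$. For $g\in C_c^\infty(U)$, (4) gives
$$\int g\cdot h^{-1}A_h(T_u-1)P\,dy=\int\frac{g(y-hu)-g(y)}h\,(A_hP)(y)\,dy\ \longrightarrow\ -\int D_ug\cdot AP\,dy,$$
because the difference quotients converge uniformly and are supported in a fixed compact subset of $U$. That is,
$$h^{-1}A_h(T_u-1)P\longrightarrow D_u(AP)\quad\text{as distributions.} \tag{7}$$
Multiplying (6) and (7) by $h$ shows that $A\partial=0$ and $AT_u=A$. So Lemma 1 applies to $A$.

*The form and its bound.* For $v\in(\mathbb Z^N)^k$, put $a_y(v)=(A\,\square(v))(y)$. Summing (5) over the $k!$ simplices in (2) gives $|A_h\square(v)|\le\Phi(\cdot\,;v)+o(1)$. Such bounds pass to weak limits, so $|a_y(v)|\le\Phi(y;v)$ for almost every $y$.

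These inequalities and the identities of Lemma 1 are countable in number, so they all hold outside a single null set. For $y$ outside that set, $a_y$ extends uniquely to an alternating $k$-linear form on $\mathbb R^N$. The bound extends to rational $v$ by homogeneity, and then to all $v$ by continuity. On the null set, put $a_y=0$. The coefficients $a_y(e_{i_1},\dots,e_{i_k})$ are measurable by construction.

*The differential.* For $v_1,\dots,v_q\in\mathbb Z^N$, apply (1) to $[0]$:
$$\partial\,\square(v_1,\dots,v_q)=\sum_{i=1}^q(-1)^{i-1}(T_{v_i}-1)\,\square(v_1,\dots,\widehat{v_i},\dots,v_q).$$
Apply $h^{-1}A_h$ and pass to the limit, using (2) and (6) on the left and (7) on the right. We get
$$\Omega(v_1,\dots,v_q)=\sum_{i=1}^q(-1)^{i-1}D_{v_i}\,a(v_1,\dots,\widehat{v_i},\dots,v_q).$$
For coordinate vectors $v_i$, this is the equation $\Omega=da$. ∎

In particular, $a$ is locally bounded and $d\Omega=0$.

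### Step 3. A smooth primitive

Fix a smooth function $\kappa\ge0$ of integral $1$, supported in the unit ball of $\mathbb R^N$. Let
$$W=\{(x,r): r>0,\ \overline B(x,r)\subset U\}.$$
For a locally bounded measurable form $\beta$ on $U$ and $(x,r)\in W$, put
$$(S_r\beta)_x=\int\kappa(w)\,\beta_{x+rw}\,dw,\qquad (J_r\beta)_x=\int\kappa(w)\,\iota_w\beta_{x+rw}\,dw ,$$
where $\iota_w$ is contraction with $w$. The substitution $y=x+rw$ writes both as integrals of $\beta$ against smooth kernels, so both are smooth in $(x,r)\in W$. If $\beta$ is smooth, they are smooth up to $r=0$, and $S_0\beta=\beta$.

Let $d$ act in the variable $x$. For smooth $\beta$, differentiation under the integral sign and Cartan's formula $D_w=d\iota_w+\iota_wd$ give
$$dS_r\beta=S_rd\beta,\qquad \frac{\partial}{\partial r}S_r\beta=dJ_r\beta+J_rd\beta . \tag{8}$$
These identities also hold for $\beta=a$, with $d\beta=\Omega$. Indeed, the ordinary mollifications of $a$ converge to $a$ in $L^1_{\rm loc}$, and their differentials converge to $\Omega$. Every term of (8) passes to the limit because the kernels are smooth.

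Define
$$\alpha_r=S_ra-\int_0^rJ_s\Omega\,ds .$$
Since $d\Omega=0$, (8) gives $dJ_s\Omega=\frac{\partial}{\partial s}S_s\Omega$. Therefore
$$d\alpha_r=S_r\Omega-(S_r\Omega-\Omega)=\Omega,\qquad\frac{\partial\alpha_r}{\partial r}=dJ_ra. \tag{9}$$
So the smooth form $\alpha_r+dr\wedge J_ra$ on $W$ has, in the variables $(x,r)$, the exterior derivative
$$d\alpha_r+dr\wedge\Big(\frac{\partial\alpha_r}{\partial r}-dJ_ra\Big)=\Omega. \tag{10}$$

Let $\rho:V\to(0,\infty)$ be any smooth function whose graph lies in $W$. Pull this form back by $x\mapsto(x,\rho(x))$. The result is a smooth form $\tau$ on $V$, given on $T_xV$ by
$$\tau_x=(S_{\rho(x)}a)_x+d\rho_x\wedge(J_{\rho(x)}a)_x-\int_0^{\rho(x)}(J_s\Omega)_x\,ds. \tag{11}$$
By (10), and because $\pi$ is the identity on $V$, we have $d\tau=\Omega|_V=\omega$.

### Step 4. Choice of the radius

Let $K\subset V$ be compact. Consider the pairs $(x,v)$ with $x\in K$ and $v_1,\dots,v_k\in T_xV$ of Riemannian length at most $1$. They form a compact subset of $U\times(\mathbb R^N)^k$. On this set $\Phi(x;v)\le\varphi(x)$, because $d\pi_x$ is the identity on $T_xV$.

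The forms $a$ and $\Omega$ are bounded on a compact neighbourhood of $K$ in $U$. So, when $\rho(x)$ is small enough, (11) and Lemma 2 give
$$|\tau_x(v)|\le\max_{y\in\overline B(x,\rho(x))}\Phi(y;v)+C_K\big(\|d\rho\|(x)+\rho(x)\big),$$
with $C_K$ independent of $\rho$. The function $\Phi$ is uniformly continuous on compact sets, and $\min_K\varepsilon>0$. Hence there is $\delta(K)>0$, independent of $\rho$, such that for $x\in K$,
$$\rho(x)+\|d\rho\|(x)\le\delta(K)\quad\Longrightarrow\quad(x,\rho(x))\in W\ \text{ and }\ \|\tau\|(x)\le\varphi(x)+\varepsilon(x). \tag{12}$$

Take a locally finite smooth partition of unity $(\chi_j)_{j\ge1}$ on $V$ with nonempty compact supports $K_j$. Each $K_j$ meets only finitely many $K_i$, so we can choose $c_j>0$ with
$$c_j\max_V\big(\chi_j+\|d\chi_j\|\big)\le2^{-j}\min\{\delta(K_i):K_i\cap K_j\ne\emptyset\}.$$
Then $\rho=\sum_jc_j\chi_j$ is smooth and positive, and $\rho+\|d\rho\|\le\delta(K_i)$ on every $K_i$. By (12), the form (11) is defined on all of $V$ and satisfies $\|\tau\|\le\varphi+\varepsilon$. By Step 3 it is smooth and $d\tau=\omega$. This proves Theorem A, and with it Sikorav's theorem. ∎
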